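\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Fast Local Computation by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local computation algorithm reports requested parts of a large solution without computing all of it. Rubinfeld, Tamir, Vardi and Xie showed that a maximal independent set of an $n$-vertex graph of maximum degree $d$ can be accessed in this way in time $d^{O(d\log d)}\log n$ per query, with failure probability $1/n$.

We give a half-page proof of this theorem, with the better time bound $O(de^{2d}\log n)$. The algorithm is the random greedy recursion of Nguyen and Onak. The analysis is a single count, which shows that the number $T$ of recursive calls satisfies $\E\binom{T}{k}\le(2e^{2d})^k$ for every $k$. We also give short, self-contained proofs of the companion theorems on radio broadcasts, hypergraph coloring and $k$-CNF formulas.
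\end{abstract}

\section{Introduction}

A user of a very large graph may need to know only whether a few given vertices lie in a maximal independent set (MIS). Computing the whole set is then wasteful. Still, the answers cannot be chosen separately, because they must all describe one set. Rubinfeld, Tamir, Vardi and Xie~\cite{RTVX11} introduced \emph{local computation algorithms} for such tasks. Their first theorem, which we take as the main one, says that logarithmic time per query suffices for MIS in graphs of bounded degree.

Their algorithm simulates some rounds of Luby's algorithm~\cite{Lub86} and then solves the undecided components greedily. To show that these components are small, they couple the process to a second one with fewer dependencies and apply Beck's tree-counting argument~\cite{Bec91}.

In this note we analyze a simpler, well-known algorithm~\cite{NO08}. It ranks the vertices at random, and decides a vertex by first deciding its neighbors of lower rank. The \emph{expected} number of calls is easy to bound. At most $d^\ell$ paths with $\ell$ vertices start next to the queried vertex, and each has decreasing ranks with probability at most $1/\ell!$, for a total of at most $e^d$. The difficulty is to get a bound that holds for all $n$ queries at once.

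Our observation is that the same calculation does this, provided we count \emph{sets of $k$ calls}. Between one chosen call and the next, the recursion stack loses some vertices and gains a decreasing path of new vertices. These $k$ paths are disjoint, so their probabilities multiply. Markov's inequality with $k\approx2\log n$ then proves the theorem.

\subsection{Related work}

The recursion and the bound on its expected cost are due to Nguyen and Onak~\cite{NO08}. For fixed $d$, Alon, Rubinfeld, Vardi and Xie~\cite{ARVX12} used branching processes to obtain a polylogarithmic bound with high probability. Mansour, Rubinstein, Vardi and Xie~\cite{MRVX12} improved this to $O(\log n)$.

The closest work, and the simplest earlier proof that we know, is the argument of Reingold and Vardi~\cite{RV16} as condensed in a note of Vardi~\cite{Var17}. It bounds the number of calls by $O(d\,16^d\log n)$ in four steps. The ranks are rounded to $4(d+1)$ levels. The explored set is enlarged by its boundary, so that the adaptively exposed levels are independent. A Chernoff bound is applied to every level and every long prefix of the exposure. Finally, an induction shows that each level at most doubles the size bound. Our proof needs none of these steps, and it never conditions on an event.

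The idea of bounding all moments of a cluster size by splitting connections into disjoint paths comes from percolation theory, where it underlies the tree-graph inequalities of Aizenman and Newman~\cite{AN84}. What we add is the decomposition by the recursion stack, which turns the bound into the $k$th power of an elementary sum. We have not seen this argument in the literature on local computation.

Better bounds are known for more elaborate algorithms. Ghaffari~\cite{Gha22} achieves $\poly(d)\log n$ probes, and Even, Medina and Ron~\cite{EMR18} give deterministic algorithms based on distributed coloring. For a pruned version of the greedy recursion, there are bounds on the cost from an average vertex~\cite{YYI09,DMM26}, on the expected cost in trees~\cite{DMMR26}, and on the recursion depth~\cite{MS26}.

Our proofs of the other theorems of~\cite{RTVX11} are a short arrangement of known ideas. For hypergraphs, we recolor nearly monochromatic edges as Alon does~\cite{Alo91}, bound components by packing disjoint edges as Beck does~\cite{Bec91}, and finish with the resampling algorithm of Moser and Tardos~\cite{Mos09,MT10}. Dorobisz and Kozik~\cite{DK23} already used resampling in place of the last two phases of~\cite{RTVX11}. Their algorithm handles larger degrees when the edges are large, but its answers depend on the order of the queries.

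\subsection{Organization}

Section~\ref{sec:model} recalls the model and Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:mis} is the entire proof of the main theorem. Sections~\ref{sec:radio}, \ref{sec:hyp} and~\ref{sec:cnf} treat radio networks, hypergraphs and $k$-CNF formulas. None of the proofs relies on a cited result.

\section{Local Computation Algorithms: the model}\label{sec:model}

We use the model of~\cite{RTVX11}. The algorithm has random access to the input, to a random tape and to its own memory. An operation on a word of $O(\log n)$ bits takes one step.

\begin{definition}
A \emph{$(t,s,\delta)$-local computation algorithm} (LCA) answers any sequence of queries to locations of a solution, using time at most $t$ per query and at most $s$ words of memory. With probability at least $1-\delta$, all of its answers must agree with a single valid solution. It is \emph{query oblivious} if the answer to each query is determined by the input and the random tape. It is \emph{parallelizable} if queries can be served simultaneously.
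\end{definition}

The last two properties matter. Without them, an algorithm with linear memory could just build an MIS greedily in the order of the queries. The MIS algorithm of~\cite{RTVX11} has both properties, so we treat them as part of the theorem.

Each algorithm below uses an initially blank scratch table indexed by the vertices (and hyperedges), and each query erases what it wrote before returning. Nothing but the random tape is shared between queries. Hence \emph{all our algorithms are query oblivious and parallelizable}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[n]=\{1,\dots,n\}$. Graphs are given by adjacency lists and hypergraphs by incidence lists. We use the standard estimates $(s/k)^k\le\binom sk\le(es/k)^k$ for $1\le k\le s$.

The next lemma is \emph{not} needed for the main theorem. It is the usual encoding of a branching process by a binary string, and it serves Sections~\ref{sec:radio}--\ref{sec:cnf}.

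\begin{lemma}\label{lem:queue}
A randomized procedure works through a queue that initially holds at most $m$ tests. Each test is a \emph{hit}, which appends at most $D$ tests ($D\ge1$), or a \emph{miss}, which appends none. Suppose that for every string of outcomes containing $t$ hits, the run begins with that string with probability at most $p^t$. Then the probability of at least $t$ hits is at most $e^m(eDp)^t$.
\end{lemma}

\begin{proof}
The first $t$ hits occur among the first $m+Dt$ tests. So the number of possible strings ending at the $t$th hit is at most $\binom{m+Dt}{t}\le(eD)^t(1+\frac{m}{Dt})^t\le e^m(eD)^t$.
\end{proof}

\section{Maximal Independent Set}\label{sec:mis}

Let $G$ be a graph with $n\ge2$ vertices and maximum degree at most $d$, where $d\ge1$. Given distinct ranks $r(v)$, the greedy algorithm visits the vertices by increasing rank and accepts a vertex if none of its neighbors has been accepted. No two accepted vertices are adjacent, and every other vertex has an accepted neighbor. So the accepted vertices form an MIS.

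\subsection{Overview of the algorithm}

The random tape gives each vertex $v$ an independent uniform rank $r(v)$ of $\lceil3\log n\rceil$ bits. A query to $v$ runs the following procedure and returns the value recorded for $v$.

\begin{center}
\fbox{\begin{minipage}{5.4in}
$\mathbf{MIS}(v)$
\begin{enumerate}
\item For each neighbor $u$ of $v$ with $r(u)<r(v)$, call $\mathbf{MIS}(u)$, unless it has already been called during this query.
\item Record ``false'' for $v$ if one of these neighbors is recorded ``true''. Otherwise record ``true''.
\end{enumerate}
\end{minipage}}
\end{center}

At every moment the recursion stack is a \emph{decreasing path}, that is, a path in $G$ along which the ranks strictly decrease. In particular, the neighbors consulted in Step~2 are not on the stack, so their values have been recorded. If the ranks are distinct, induction on the rank shows that the answers describe the greedy MIS.

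The following theorem contains Theorem~4.1 of~\cite{RTVX11}, which has the same space and error bounds and time $O(d^{O(d\log d)}\log n)$.

\begin{theorem}\label{thm:mis}
There is a query oblivious, parallelizable $(O(de^{2d}\log n),\,O(n),\,1/n)$-LCA that decides whether a given vertex belongs to a maximal independent set of $G$, the same set for all vertices.
\end{theorem}

\subsection{Counting sets of calls}

\begin{lemma}\label{lem:main}
Let $T$ be the number of recursive calls, not counting the initial call, in a query to a fixed vertex $v$. For every $k\ge1$,
\[
\E\binom Tk\le(2e^{2d})^k .
\]
\end{lemma}

\begin{proof}
An \emph{itinerary} is a sequence of $k$ moves on a stack that initially holds $v$. Move $i$ pops $a_i\ge0$ vertices, never popping $v$. It then pushes a path $P_i$ of $\ell_i\ge1$ vertices that starts at a neighbor of the top vertex. The paths $P_1,\dots,P_k$ must be vertex-disjoint. This definition does not involve the ranks. Call an itinerary \emph{decreasing} if each $P_i$ is decreasing.

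Choose any $k$ of the $T$ calls. Let $u_1,\dots,u_k$ be their vertices in the order of calling, and let $u_0=v$. Compare the recursion stack just after $u_{i-1}$ is pushed with the stack just after $u_i$ is pushed. The second arises from the first by popping some vertices and pushing a decreasing path $P_i$ that ends at $u_i$. The vertices of $P_i$ were called after $u_{i-1}$ and no later than $u_i$. No vertex is called twice, so the paths are disjoint. We have obtained a decreasing itinerary, and it determines $u_1,\dots,u_k$. Hence $\binom Tk$ is at most the number of decreasing itineraries.

Now fix the numbers $a_i$ and $\ell_i$. Each pushed vertex is a neighbor of the current top, so at most $\prod_i d^{\ell_i}$ itineraries have these numbers. By disjointness, each is decreasing with probability at most $\prod_i1/\ell_i!$. An itinerary cannot pop more vertices than it pushes, so there are none unless $\prod_i2^{\ell_i-a_i}\ge1$. Therefore
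\[
\E\binom Tk
\;\le\;\sum_{\substack{a_1,\dots,a_k\ge0\\ \ell_1,\dots,\ell_k\ge1}}\ \prod_{i=1}^k2^{\ell_i-a_i}\,\frac{d^{\ell_i}}{\ell_i!}
\;=\;\Bigg(\sum_{a\ge0}2^{-a}\sum_{\ell\ge1}\frac{(2d)^\ell}{\ell!}\Bigg)^{k}
\;\le\;(2e^{2d})^k.\qedhere
\]
\end{proof}

\subsection{Time, space and error probability}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Let $k=\lceil2\log n\rceil+1$ and $s=\lceil4e^{2d}k\rceil$, and abort any query that reaches $s$ recursive calls. Since $\binom sk\ge(s/k)^k\ge(4e^{2d})^k$, Markov's inequality gives
\[
\Pr[T\ge s]\;\le\;\E\binom Tk\Big/\binom sk\;\le\;2^{-k}\;\le\;\frac1{2n^2}.
\]
So the probability that any of the $n$ possible queries aborts is at most $1/(2n)$. The probability that two ranks coincide is at most $\binom n2/n^3<1/(2n)$. If neither event occurs, every answer agrees with the greedy MIS.

Each call does $O(d)$ work of its own, so a query takes time $O(ds)=O(de^{2d}\log n)$. The table, the stack and the ranks occupy $O(n)$ words.
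\end{proof}

\section{Radio Networks}\label{sec:radio}

A \emph{broadcast function} assigns a round to each vertex of a network so that vertices at distance one or two get different rounds. It is thus a proper coloring of the square of the network. In~\cite{RTVX11} a proper coloring is called an \emph{independent set cover}. The following statement combines Theorems~5.5 and~5.9 of that paper.

\begin{theorem}
For $n$-vertex graphs of maximum degree at most $d$, where $d\ge2$, there is a $(\poly(d)\log n,\,O(n),\,1/n)$-LCA for a proper coloring with $O(d\log d)$ colors. Consequently, for networks of maximum degree at most $\Delta$, where $\Delta\ge2$, there is a $(\poly(\Delta)\log n,\,O(n),\,1/n)$-LCA for a broadcast function with $O(\Delta^2\log\Delta)$ rounds.
\end{theorem}

\begin{proof}
Identify the vertices with $[n]$ and let $J=\lceil\log(6d)\rceil$. Each vertex $v$ draws independent uniform values $c_1(v),\dots,c_J(v)\in[2d]$. It takes the color $(j,c_j(v))$ for the least $j$ such that $c_j(v)\ne c_j(u)$ for all neighbors $u<v$. If there is no such $j$, it \emph{survives}. This partial coloring is proper.

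The draws of the vertices smaller than $v$ determine which of them survive. Given these draws, $v$ survives with probability at most $2^{-J}\le1/(6d)$. So any $t$ given vertices all survive with probability at most $(6d)^{-t}$.

Explore the component of survivors containing $v$ with a queue that initially holds $v$. A vertex is a hit if it survives and has not been a hit before, and a hit appends its neighbors. A string of outcomes determines which vertices are hits. By Lemma~\ref{lem:queue}, the component has at least $t=\lceil2\log n\rceil+2$ vertices with probability at most $e(e/6)^t\le1/n^2$. We abort in that case. Otherwise we color the component greedily with $d+1$ new colors, in breadth-first order from its least vertex. This uses $2dJ+d+1$ colors in all and takes time $\poly(d)\log n$. A union bound over $v$ gives error at most $1/n$.

For the second statement, color the square of the network, whose maximum degree is at most $\Delta^2$.
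\end{proof}

\section{Hypergraph two-coloring}\label{sec:hyp}

Let $H$ be a $k$-uniform hypergraph with $N$ edges and no isolated vertices, in which each edge meets at most $d$ others. We want to color the vertices red and blue so that no edge is monochromatic. As in~\cite{RTVX11}, $k$ and $d$ are constants. Distances between edges are measured in the graph that joins two edges when they meet.

\subsection{The result}

The following is Theorem~6.1 of~\cite{RTVX11}, with logarithmic time in place of polylogarithmic time.

\begin{theorem}\label{thm:hyp}
Suppose that $k=k_1+k_2+k_3$ for positive integers satisfying
\begin{equation}\label{eq:hyp}
16d(d-1)^3(d+1)<\min(2^{k_1},2^{k_2}),\qquad 2e(d+1)<2^{k_3}.
\end{equation}
Then there is an $(O(\log N),\,O(N),\,1/N)$-LCA for two-coloring $H$.
\end{theorem}

The algorithm first colors at random and then repairs small components. Let $h$ be the least integer with $2^h>2e(d+1)$, so that $h\le k_3\le k$.

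\subsection{Phase 1 coloring}

Color the vertices independently and uniformly. An edge is \emph{dangerous} if one of the two colors appears in it fewer than $h$ times. Let $U$ be the union of the dangerous edges. Only vertices of $U$ will be recolored.

An edge with fewer than $h$ vertices in $U$ is not dangerous. It therefore has both colors outside $U$ and needs no more attention. For every other edge, call its $h$ least vertices in $U$ its \emph{core}. It suffices to make every core non-monochromatic. This can be done separately in each connected component of the hypergraph of cores.

\begin{claim}\label{clm:p}
An edge is dangerous with probability at most $p=2\cdot4^{h-1}2^{-2k/3}$. If $d\ge2$ and $D=d^2(d-1)$, then $eDp<1$.
\end{claim}

\begin{proof}
If $X$ is the number of red vertices in the edge, then
\[
\Pr[X\le h-1]\le4^{h-1}\,\E\,4^{-X}=4^{h-1}(5/8)^k\le4^{h-1}2^{-2k/3}.
\]
The same holds for blue. For $d=2$ we have $h=5$ and $k\ge7+7+5$, so $eDp\le e\,2^{-5/3}<1$. For $d\ge3$ we use $2^{h-1}\le2e(d+1)$ and the bound $2^k>512e\,d^2(d-1)^6(d+1)^3$ from~\eqref{eq:hyp}. These give $eDp<e^{7/3}d^{2/3}/(8(d-1)^3)<1$.
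\end{proof}

\begin{lemma}\label{lem:small}
With probability at least $1-1/(2N)$, every component has $O(\log N)$ cores.
\end{lemma}

\begin{proof}
If $d\le1$, a component has at most two cores, so assume $d\ge2$. Fix a vertex $x$ and start a queue with the at most $d+1$ edges containing it. An edge is a hit if it is dangerous and disjoint from all earlier hits. A hit appends, in a fixed order, the edges at distance two or three from it. There are at most $d(d-1)+d(d-1)^2=D$ of these. A string of outcomes determines the hits, and disjoint edges are dangerous independently. By Lemma~\ref{lem:queue} and Claim~\ref{clm:p}, there is $t=O(\log N)$ such that $t$ or more hits occur with probability at most $1/(2kN^2)$.

Call a dangerous edge \emph{covered} if it is within distance one of a hit. Every dangerous edge that is tested is covered, including those containing $x$. A dangerous edge within distance two of a covered edge is within distance three of a hit, so it is covered too. Every vertex of a core lies in a dangerous edge, and two dangerous edges that meet the same core are within distance two. By induction along chains of cores, every dangerous edge that meets the component of $x$ is covered.

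So each core of this component comes from an edge within distance two of a hit. With fewer than $t$ hits, there are at most $(d^2+1)t$ such edges. A union bound over the at most $kN$ vertices completes the proof.
\end{proof}

\subsection{Phase 2 coloring}

Consider a component with $m$ cores. List its vertices and cores in breadth-first order from its least vertex, so that what follows does not depend on which vertex was queried. Reading bits from the start of a second part of the random tape, color its vertices afresh, and put all its cores in a queue.

A core is a hit if it is monochromatic when tested. In that case we recolor its vertices with the next $h$ bits, and append it and the at most $d$ other cores that meet it. Between tests, every monochromatic core is in the queue. So the component is properly colored once the queue is empty.

\begin{lemma}\label{lem:resample}
With probability at least $1-1/(2N^2)$, the queue empties after $O(m+\log N)$ tests.
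\end{lemma}

\begin{proof}
This is a form of Moser's encoding argument~\cite{Mos09}. A string of outcomes with $t$ hits determines the sequence of recolored cores. It therefore determines, for each hit, the $h$ tape positions whose bits the core carried at that moment. These $t$ sets of positions are disjoint, because a hit discards the bits it has just seen. The bits in each set must be equal, so the string has probability at most $(2^{1-h})^t$. By Lemma~\ref{lem:queue}, the probability of at least $t$ hits is at most $e^m\big(2e(d+1)/2^h\big)^t$. The base of this power is a constant less than one, so $t=O(m+\log N)$ suffices. With fewer than $t$ hits there are at most $m+(d+1)t$ tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The cores containing a given vertex can be found in constant time. If the queried vertex lies in no core, return its Phase~1 color. Otherwise explore its component, run Phase~2 on it, and return the resulting color. Abort if the bound of Lemma~\ref{lem:small} or Lemma~\ref{lem:resample} is exceeded. The time is $O(\log N)$ and the space is $O(N)$. There are at most $N$ components, and the bits of Phase~2 are independent of Phase~1. So the error is at most $1/(2N)+N/(2N^2)=1/N$.
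\end{proof}

\section{\texorpdfstring{$k$-CNF}{k-CNF}}\label{sec:cnf}

The same algorithm gives Theorem~7.1 of~\cite{RTVX11}. Again $k$ and $d$ are constants.

\begin{theorem}
Consider a formula with $N$ clauses of $k$ distinct literals, in which each clause shares variables with at most $d$ others. Suppose that $k=k_1+k_2+k_3$ for positive integers satisfying
\[
8d(d-1)^3(d+1)<\min(2^{k_1},2^{k_2}),\qquad e(d+1)<2^{k_3}.
\]
Then there is an $(O(\log N),\,O(N),\,1/N)$-LCA for a satisfying assignment.
\end{theorem}

\begin{proof}
Ignore clauses that contain a variable together with its negation. Let $h$ now be the least integer with $2^h>e(d+1)$. Draw a uniform assignment, call a clause dangerous if it has fewer than $h$ true literals, and let $U$ be the set of variables of the dangerous clauses. A clause with fewer than $h$ variables in $U$ keeps a true literal outside $U$. The core of any other clause is its subclause on its $h$ least variables in $U$. In Phase~2, a core is a hit if it is false.

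Only two estimates change. First, a clause is dangerous with probability at most $4^{h-1}2^{-2k/3}$. The integers $k_1+1$, $k_2+1$, $k_3+1$ satisfy~\eqref{eq:hyp}, and for them Claim~\ref{clm:p} has $k+3$ and $h+1$ in place of $k$ and $h$. Its value of $p$ is then $2\cdot4^{h-1}2^{-2k/3}$, which exceeds our bound, so the proof of Lemma~\ref{lem:small} applies. Second, a hit in Phase~2 prescribes all $h$ of its bits. The base in Lemma~\ref{lem:resample} becomes $e(d+1)/2^h$, which is again less than one.
\end{proof}

\section{Concluding Remarks and Open Problems}

The weight $2$ in Lemma~\ref{lem:main} was chosen for convenience. With $1+1/d$ in its place, the same line gives $\E\binom Tk\le\big((d+1)e^{d+1}\big)^k$, and the time in Theorem~\ref{thm:mis} becomes $O(d^2e^d\log n)$. For $k=1$ this moment bound is tight up to a factor $O(d^2)$. Indeed, at the root of a complete $(d-1)$-ary tree, $\E T$ tends to $\sum_{\ell\ge1}(d-1)^\ell/(\ell+1)!=(e^{d-1}-d)/(d-1)$ as the depth grows.

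We used fully independent ranks, as the $O(n)$ space bound of the theorem allows. The longer argument of~\cite{RV16} has the advantage of working with a seed of logarithmic length. It would be interesting to know whether counting sets of calls can match that, and whether it can give a $\poly(d)\log n$ bound for the pruned recursion.

\end{document}
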